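\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\sM}{\mathscr{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\uhp}{\mathfrak{h}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\RR}{\mathbf{R}}
\DeclareMathOperator{\GM}{GM}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SU}{SU}

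\begin{document}
\title[Long division of modular forms]{Long division of modular forms for Fuchsian groups of genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Candelori and Franc showed that the geometrically weighted modular forms attached to a representation of a genus zero Fuchsian group make up a free module, provided the group has at most two elliptic points. We give a short proof that specifies a basis. For each $i$, take a form of least degree whose value at one fixed point has its last nonzero coordinate in position $i$. Long division shows that these forms generate, and they are independent because their values make up a triangular matrix. The splitting of vector bundles over orbifold lines with at most two orbifold points follows as a corollary.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Vector valued modular forms have been studied since Poincar\'e, and most computations with them now begin from a freeness statement. For $\SL_2(\ZZ)$ this is the theorem of Marks and Mason \cite{MM} (see also \cite{Gannon}, \cite{CF1}): the forms attached to an $r$-dimensional representation make up a free module of rank $r$ over $\CC[E_4,E_6]$. The naive analogue already fails for the subgroup of index two. Candelori and Franc \cite{CF} repaired it by admitting every line bundle on the compactified modular orbifold as a weight. For a Fuchsian group $\Gamma$ of genus zero and a representation $\rho$, this produces a ring $S(\Gamma)$ and a module $\GM(\rho)$ of \emph{geometrically weighted} modular forms. Their main result (\cite{CF}, Theorem 5.5) is that \emph{$\GM(\rho)$ is free of rank $\dim\rho$ over $S(\Gamma)$ if $\Gamma$ has at most two elliptic points}. The purpose of this note is to give a simpler proof of this theorem, and of the splitting theorem for vector bundles (\cite{CF}, Theorem 3.1) from which it was deduced.

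The proofs known to us follow two routes. The first begins by splitting a vector bundle. In \cite{CF} this is done by induction on the rank, using a maximal line subbundle, Serre duality on the orbifold and the vanishing of an extension group. Martens and Thaddeus (\cite{MT}, Theorem 2.4) pass to a cyclic cover and make Grothendieck's splitting \cite{Groth} equivariant. The second route goes through the Cohen--Macaulay property, as in Geigle--Lenzing (\cite{GL}, Theorem 5.1), Marks--Mason \cite{MM} and Gottesman \cite{Gottesman}. Li, Wang and Zhang (\cite{LWZ}, Theorem 2.5) recently wrote out an elementary version of it for $\SL_2(\ZZ)$, with cusp monodromy of finite order. They lift a basis modulo $(E_4,E_6)$, exclude relations by a syzygy argument, and then bound the rank separately from above and from below.

Our argument is easiest to describe in level one. Diagonalize the stabilizer of $\tau=\sqrt{-1}$, and call the position of the last nonzero coordinate of $F(\sqrt{-1})$ the \emph{pivot} of a form $F$. Let $F_i$ have least weight among the forms with pivot $i$. The pivot determines the weight modulo $4$, so the pivot of any form can be lowered by subtracting a multiple of some $E_4^nF_i$. When no pivot is left, the form is divisible by $E_6$. Hence the $F_i$ generate. They are visibly independent, and there are exactly $r$ of them. The general proof is the same. It uses no duality, extension groups, Riemann--Roch formula or commutative algebra, and it does not assume Grothendieck's theorem. Its one nonelementary input is that a vector bundle on a compact Riemann surface has finite dimensional cohomology. This holds in every genus and is implicit in the geometric proofs above.

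The ingredients have precedents. Building a basis from sections of extremal degree goes back to Dedekind and Weber \cite{DW}. The closest arguments we know are the proofs of this kind for the ordinary projective line by Sawin \cite{Sawin} and by Schoemann and Wiedmann \cite{SW}, who choose their sections successively. Pivots are borrowed from the weak Popov form of a polynomial matrix \cite{MS}, and subtracting and then dividing is how one classically computes the ring of modular forms of level one. What we add is the observation that a pivot taken at an orbifold point also records the isotropy there. The orbifold structure then requires no further work, and generation, independence and rank all come from one choice.

In Section \ref{s:lines} we set up local coordinates and recall why meromorphic sections exist. Section \ref{s:bundles} contains the division argument (Theorem \ref{t:main}) and the splitting theorem (Corollary \ref{c:split}). In Section \ref{s:vvmfs} we read off the result for modular forms (Theorem \ref{t:FMT}), which completes the proof. Section \ref{s:examples} returns to level one, and shows that freeness fails for every genus zero group with three or more elliptic points.

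Throughout, Fuchsian groups are subgroups of $\PSL_2(\RR)$ of finite covolume, and elliptic points are counted up to equivalence. Bundles are holomorphic. As in \cite{CF}, a graded module is called free if it has a finite homogeneous basis.

\section{Orbifold lines}
\label{s:lines}

An \emph{orbifold line} $X$ is a compact complex orbifold curve whose underlying Riemann surface is $\PP^1$. Near a point $P$ with stabilizer of order $p\geq 1$, it is the quotient of a disk with coordinate $z$ by $z\mapsto e^{2\pi i/p}z$. Orders of vanishing at $P$ are always measured in $z$.

Near $P$, a vector bundle $\cV$ of rank $r$ is an equivariant bundle on this disk. Extending an eigenbasis of the central fiber and averaging, we obtain a frame $e_1,\ldots,e_r$ of eigenvectors for the stabilizer. The local sections of $\cV$ are the invariant ones, so there are integers $0\leq\nu_i<p$ such that they are exactly the expressions
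\begin{equation}
\label{eq:local}
f=\sum_{i=1}^r z^{\nu_i}g_i(z^p)\,e_i
\end{equation}
with the $g_i$ holomorphic. Meromorphic sections are obtained by letting the $g_i$ be meromorphic. If $f$ has order $n$ at $P$, its \emph{leading coefficient} is the vector $(z^{-n}f)(0)$ in the fiber, which we identify with $\CC^r$ using the frame.

By \eqref{eq:local}, the sections of $\cV$ form a locally free sheaf on the ordinary Riemann surface $\PP^1$. We write $H^j(\cV)$ for its cohomology, to which the following textbook result applies.

\begin{thm}[\cite{Narasimhan}, \S7]
\label{t:finite}
If $E$ is a holomorphic vector bundle on a compact Riemann surface, then $H^0(E)$ and $H^1(E)$ are finite dimensional.
\end{thm}

The next lemma is its usual first application (compare \cite{Forster}, \S29).

\begin{lem}
\label{l:exist}
For every point $P$ and every $i$, the bundle $\cV$ has a meromorphic section that is holomorphic away from $P$ and has leading coefficient $e_i$ at $P$.
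\end{lem}

\begin{proof}
A principal part at $P$ comes from a section holomorphic elsewhere exactly when its class in $H^1(\cV)$ vanishes. The principal parts $z^{\nu_i-kp}e_i$ with $k\geq1$ span an infinite dimensional space, so some nonzero combination of them has class zero. Rescale the resulting section.
\end{proof}

Suppose now that $X$ has at most two orbifold points. Choose distinct points $P_0,P_1$ that include them, with stabilizers of orders $p_0,p_1\geq1$. Let $t$ be a coordinate on $\PP^1$ with its zero at $P_0$ and its pole at $P_1$. At $P_0$ we take $z$ so that $z^{p_0}=t$.

Every line bundle has a nonzero meromorphic section by Lemma \ref{l:exist}, and multiplying by a rational function of $t$ removes the zeros and poles outside $\{P_0,P_1\}$. Thus every line bundle is isomorphic to some $\cO(aP_0+bP_1)$. This bundle is trivial exactly when $aP_0+bP_1$ is the divisor of a power of $t$. Writing $x_j$ for the class of $\cO(P_j)$, we get
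\[
\Pic(X)=\langle x_0,x_1\mid p_0x_0=p_1x_1\rangle,\qquad \deg(ax_0+bx_1)=\frac a{p_0}+\frac b{p_1}.
\]

\section{Vector bundles over orbifold lines}
\label{s:bundles}

For a vector bundle $\cV$ of rank $r$ on an orbifold line $X$, put
\[
\GM_*(\cV)=\bigoplus_{w\in\Pic(X)}H^0(\cV(w)),\qquad S(X)=\GM_*(\cO).
\]
Then $\GM_*(\cV)$ is a graded module over the ring $S(X)$. An element of $H^0(\cV(w))$ will be called a \emph{form} of \emph{weight} $w$ and \emph{degree} $\deg w$.

Assume that $X$ has at most two orbifold points. A form $F$ of weight $ax_0+bx_1$ is then a meromorphic section $f$ of $\cV$, holomorphic outside $\{P_0,P_1\}$, with
\[
\ord_{P_0}f\geq-a,\qquad \ord_{P_1}f\geq-b.
\]
If the weight is rewritten as $(a+p_0)x_0+(b-p_1)x_1$, the same form is represented by $f/t$. Let $u,v\in S(X)$ be the constant function $1$, regarded in weights $x_0$ and $x_1$ respectively. Multiplication by $u$ or $v$ leaves $f$ alone and increases $a$ or $b$ by one.

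\begin{dfn}
The \emph{value} of $F$ is $\overline F=(z^af)(0)\in\CC^r$, computed at $P_0$ in the frame of \eqref{eq:local}. The \emph{pivot} of $F$ is the position of the last nonzero coordinate of $\overline F$, or $0$ if $\overline F=0$.
\end{dfn}

Since $t=z^{p_0}$, the value does not depend on how the weight is written. It is linear on the forms of each weight.

\begin{lem}
\label{l:pivot}
\begin{itemize}
\item[(a)] We have $\overline{vF}=\overline F$. Moreover, $\overline F=0$ if and only if $F=uG$ for a form $G$.
\item[(b)] Each $i\in\{1,\ldots,r\}$ is the pivot of some form, and the weights of any two forms with pivot $i$ differ by an integer multiple of $x_1$.
\item[(c)] The degrees of nonzero forms are bounded below.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) restates the definitions. For (b), Lemma \ref{l:exist} at $P_0$ gives a form with value $e_i$. If $F$ has pivot $i$, then $z^{-a}e_i$ occurs in $f$, so $a\equiv-\nu_i\pmod{p_0}$ by \eqref{eq:local}. Now use $p_0x_0=p_1x_1$.

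For (c), let $h=\dim H^0(\cV)$ and represent a nonzero form with $-p_0<a\leq0$. If $b\leq-hp_1$, then $f,tf,\ldots,t^hf$ are $h+1$ independent holomorphic sections of $\cV$, which is impossible. So the degree exceeds $-1-h$.
\end{proof}

Degrees lie in $\frac1{p_0p_1}\ZZ$, so by (c) every nonempty set of nonzero forms contains one of least degree.

\begin{thm}
\label{t:main}
Let $X$ be an orbifold line with at most two orbifold points, and let $\cV$ be a vector bundle of rank $r$ on $X$. Then $S(X)$ is the polynomial ring $\CC[u,v]$, and $\GM_*(\cV)$ is free of rank $r$ over it. A basis $F_1,\ldots,F_r$ is obtained by taking for $F_i$ any form of least degree with pivot $i$.
\end{thm}

\begin{proof}
Let $R$ be the polynomial ring on two symbols of weights $x_0,x_1$, acting through $u$ and $v$. We show that the $F_i$ are an $R$-basis.

\emph{They generate.} Otherwise choose a form $F$ outside $N=\sum RF_i$ of least degree and, subject to this, of least pivot $i$. If $i=0$, then $F=uG$ with $G$ of smaller degree, so $G\in N$ and $F\in N$. If $i\geq1$, the weight of $F$ is that of $F_i$ plus $nx_1$ for some integer $n$, and $n\geq0$ by the choice of $F_i$. Then $v^nF_i$ has the same weight and pivot as $F$. For a suitable constant $c$, the form $F-cv^nF_i$ has smaller pivot and so lies in $N$. Again $F\in N$, a contradiction.

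\emph{They are independent.} Suppose $\sum A_iF_i=0$ is a nontrivial homogeneous relation. Multiplication by $u$ is injective, so we may assume that some $A_i$ is not divisible by $u$. By homogeneity, each $A_i$ is congruent modulo $u$ to a single term $c_iv^{n_i}$, and the $c_i$ are not all zero. Taking values gives $\sum c_i\overline F_i=0$. But the vectors $\overline F_i$ make up a triangular matrix with nonzero diagonal.

Finally, take $\cV=\cO$. Nonzero forms then have degree at least $0$, since a rational function has as many zeros as poles. So we may choose $F_1=1$, and hence $S(X)=R$.
\end{proof}

To recover the bundle from its forms, no hypothesis on the orbifold points is needed.

\begin{prop}
\label{p:recover}
Let $\cV$ be a vector bundle on any orbifold line. If $\GM_*(\cV)$ has a finite basis of forms $F_j$ of weights $w_j$, then $\cV\cong\bigoplus_j\cO(-w_j)$.
\end{prop}

\begin{proof}
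A form of weight $w$ is a map $\cO(-w)\to\cV$. The $F_j$ therefore define a map $\phi\colon\bigoplus_j\cO(-w_j)\to\cV$, through which every form factors. A section as in Lemma \ref{l:exist}, with divisor $D$, defines a form $\cO(D)\to\cV$ whose image in the fiber at $P$ is the line through $e_i$. Hence $\phi$ is surjective on all fibers, and its kernel is a vector bundle. If the kernel were nonzero, it would have a nonzero form by Lemma \ref{l:exist}, and this would be a relation among the $F_j$.
\end{proof}

Together with Theorem \ref{t:main}, this gives:

\begin{cor}
\label{c:split}
On an orbifold line with at most two orbifold points, every vector bundle is a direct sum of line bundles. \qed
\end{cor}

\section{Vector valued modular forms}
\label{s:vvmfs}

We recall the definitions of \cite{CF}, \S5. Let $\Gamma$ be a Fuchsian group of genus zero, and let $\sM_\Gamma$ be the orbifold line obtained by adding the cusps to $[\Gamma\backslash\uhp]$. Its orbifold points are the elliptic points of $\Gamma$. For each cusp $s$, choose a M\"obius coordinate $\tau_s$ on $\uhp$ in which a generator $\gamma_s$ of the stabilizer of $s$ acts by $\tau_s\mapsto\tau_s+1$. Then $q_s=e^{2\pi i\tau_s}$ is a local coordinate at $s$.

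Let $\rho\colon\Gamma\to\GL_r(\CC)$ be any representation. A \emph{choice of exponents} $L$ consists of a matrix $L_s$ with $e^{2\pi iL_s}=\rho(\gamma_s)$ for each cusp. It determines a vector bundle $\cV_L(\rho)$ of rank $r$ on $\sM_\Gamma$. The local sections are the holomorphic $\CC^r$-valued functions with $f(\gamma\tau)=\rho(\gamma)f(\tau)$ such that $e^{-2\pi i\tau_sL_s}f$ is holomorphic at $q_s=0$ for each cusp $s$ in the domain. Put
\[
S(\Gamma)=S(\sM_\Gamma),\qquad \GM_L(\rho)=\GM_*(\cV_L(\rho)).
\]
The subscript is dropped for the standard exponents, whose eigenvalues have real part in $[0,1)$.

\begin{thm}
\label{t:FMT}
Let $\Gamma$ be a Fuchsian group of genus zero with at most two elliptic points. For every finite dimensional complex representation $\rho$ and every choice of exponents $L$, the module $\GM_L(\rho)$ is free of rank $\dim\rho$ over $S(\Gamma)$. In particular, this holds for $\GM(\rho)$.
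\end{thm}

\begin{proof}
Apply Theorem \ref{t:main} to $X=\sM_\Gamma$ and $\cV=\cV_L(\rho)$.
\end{proof}

\section{Examples and counterexamples}
\label{s:examples}

\subsection{Level one}
For $\Gamma=\PSL_2(\ZZ)$, take $P_0$ and $P_1$ to be the elliptic points of orders $2$ and $3$. Here $\Pic(\sM_\Gamma)$ is generated by the bundle of modular forms of weight two, so the forms of Section \ref{s:bundles} are the classical ones. Up to scalars, $u=E_6$, $v=E_4$ and $\overline F=F(\sqrt{-1})$. The proof of Theorem \ref{t:main} becomes the argument described in the introduction.

\subsection{Three or more elliptic points}
With a third orbifold point, the weights of two forms with the same pivot need not differ by a multiple of $x_1$, and division breaks down. Modules that are not free were constructed in \cite{CF} for groups of signatures $(2,2,2)$ and $(2,2,3)$. The maximum principle, used as in the easy direction of the Narasimhan--Seshadri theorem \cite{NS}, gives examples for every group.

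\begin{prop}
If $\Gamma$ has genus zero and at least three elliptic points, then there is a representation $\rho$ such that $\cV(\rho)$ is indecomposable of rank greater than one and $\GM(\rho)$ is not free. If $\Gamma$ has a cusp, one can take $\dim\rho=2$.
\end{prop}

\begin{proof}
Suppose that $\rho$ is unitary and irreducible of dimension $r>1$, and that every $\rho(\gamma_s)$ is scalar. The standard exponents are then scalar. So an endomorphism of $\cV(\rho)$ is a holomorphic map $\Phi\colon\uhp\to\End(\CC^r)$ with $\Phi(\gamma\tau)=\rho(\gamma)\Phi(\tau)\rho(\gamma)^{-1}$ that is holomorphic in each $q_s$ at $0$. The function $\Tr(\Phi\Phi^*)$ descends to the compact surface and attains a maximum there. Thus $\Phi$ is constant by the maximum principle, and scalar by Schur's lemma. Hence $\cV(\rho)$ is indecomposable, and $\GM(\rho)$ is not free by Proposition \ref{p:recover}. It remains to find such a $\rho$.

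Suppose first that $\Gamma$ has no cusps. Finitely generated linear groups are residually finite \cite{Malcev}, and $\Gamma$ is nonabelian. So $\Gamma$ has a finite nonabelian quotient, which supplies $\rho$.

Otherwise use the classical presentation
\[
\Gamma=\langle\epsilon_0,\ldots,\epsilon_n,\sigma_1,\ldots,\sigma_m\mid\epsilon_j^{p_j}=1,\ \epsilon_0\cdots\epsilon_n\sigma_1\cdots\sigma_m=1\rangle,
\]
where $n\geq2$, $m\geq1$, and the $\sigma_j$ generate the stabilizers of the cusps. Put $\theta_j=\pi\lfloor p_j/2\rfloor/p_j\in[\pi/3,\pi/2]$. If $B_0,B_1\in\SU(2)$ have eigenvalues $e^{\pm i\theta_0}$ and $e^{\pm i\theta_1}$, and their axes meet at an angle $\varphi$, then
\[
\tfrac12\Tr(B_0B_1)=\cos\theta_0\cos\theta_1-\sin\theta_0\sin\theta_1\cos\varphi.
\]
Since $|\cos\theta_0\cos\theta_1-\cos\theta_2|\leq\frac12$ and $\sin\theta_0\sin\theta_1\geq\frac34$, this equals $\cos\theta_2$ for some $\varphi\in(0,\pi)$. Then $B_0$ and $B_1$ do not commute, and $B_2=(B_0B_1)^{-1}$ has eigenvalues $e^{\pm i\theta_2}$. Send $\epsilon_j$ to $e^{i\theta_j}B_j$ for $j=0,1,2$, send $\sigma_1$ to the scalar $e^{-i(\theta_0+\theta_1+\theta_2)}$, and send the other generators to the identity. The relations hold. The resulting two-dimensional unitary representation has nonabelian image, so it is irreducible.
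\end{proof}

\end{document}
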